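\documentclass[prl,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title{Permanent Dark Solitons in Guided Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The confinement threshold for nonlinear stability of a dark soliton in a
uniform 3D waveguide is determined exactly, for every velocity and cross
section. An optimal energy inequality bounds the soliton contrast for all
times, and a related bound limits bending in a harmonic guide.
\end{abstract}
\maketitle

Dark solitons are among the simplest nonlinear excitations of a
Bose-Einstein condensate (BEC). They were first produced by phase
imprinting \cite{Burger,Denschlag}. In the cigar-shaped BEC of Burger
{\it et al.} \cite{Burger} they moved more slowly than sound and lost half
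of their contrast in about 10\,ms. Simulations showed no dynamical
instability on this time scale, and the loss was attributed to the thermal
cloud. Later experiments reached much longer lifetimes \cite{Becker} and
velocities close to zero \cite{Fritsch}.

A soliton can also decay at $T=0$, by bending and breaking up into
vortices \cite{Anderson}. Linear theory gives the onset of this process for
planar solitons \cite{KT,RT} and, numerically, for harmonic radial
confinement \cite{Muryshev}. The absence of growing linear modes does not,
however, guarantee that an imperfectly prepared soliton survives.

In 1D such a guarantee exists, because dark solitons minimize the energy at
fixed momentum \cite{BGS,BGSS}. De Laire, Gravejat and Smets extended the
minimizing property to periodic guides narrower than a critical width,
whose value their method leaves undetermined \cite{LGS}. For the soliton at
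rest, Aftalion and Nguyen identified the width at which it gives way to a
vortex as a mountain pass solution and as a minimizer among odd
wavefunctions \cite{AN}. For moving solitons in a strip, Gravejat and
Parmeshwar recently constructed the waves that bifurcate at the linear
threshold, and asked how this threshold is related to the critical width
for minimization \cite{GP}.

In this Letter we give the optimal condition under which solitons of all
velocities minimize the energy in a uniform guide of any cross section.
We prove nonlinear stability up to the linear threshold at each velocity,
and we answer the question of Ref.~\cite{GP} for slow solitons. We also
obtain an explicit sufficient condition against bending in a harmonic
guide. All results concern the Gross-Pitaevskii equation without axial
confinement.

We first take a guide $\mathbb R\times\Omega$ with uniform background
density $n_0$. The cross section $\Omega$ is a bounded connected Lipschitz
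domain of dimension one or two with Neumann conditions, or a circle or flat
torus. Density, velocity and length are measured in units of $n_0$, the
speed of sound $c_s$, and the correlation length $l_0=\hbar/mc_s$. Then
$i\psi_t=-\frac12\Delta\psi+(|\psi|^2-1)\psi$, with energy
\begin{equation}
E=\frac12\int\av{|\nabla\psi|^2+(1-|\psi|^2)^2}\,dx .
\end{equation}
Here $\av{\cdot}$ is the average over $\Omega$, and we set
$\|z\|^2=\int\av{|z|^2}dx$. The confinement is measured by the lowest
nonzero eigenvalue $k^2$ of $-\Delta_\perp$. Thus $k=\pi/L$ for a strip of
width $L$, and $k\approx1.84/r_0$ for a disc of radius $r_0$.

Following Ref.~\cite{LGS}, we write $\psi=u+w$ with $u=\av\psi$, and put
$a=|u|$ and $b=\av{|w|^2}^{1/2}$. An absorption image gives the line
density $\rho=a^2+b^2$. The Poincar\'e and Jensen inequalities read
\begin{equation}
\av{|\nabla_\perp\psi|^2}\ge k^2b^2,\quad
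\av{(1-|\psi|^2)^2}\ge(1-\rho)^2 .
\label{PJ}
\end{equation}
For finite $E$ they imply $w\in H^1$ and $u',\,1-a^2\in L^2$. Hence
$(a,b)\to(1,0)$ as $x\to\pm\infty$. The momentum is defined modulo $2\pi$
by
\begin{equation}
P=\lim_{X\to\infty}\Big(\int_{-X}^{X}\im(\bar uu')\,dx
-\arg u\,\Big|_{-X}^{X}\Big)+P_w ,
\end{equation}
where $P_w=\int j\,dx$ and $j=\av{\im\bar ww_x}$. By a solution we mean one
that conserves $E$ and $P$, with $\psi(t)-\psi(0)$ continuous in $H^1$.

A dark soliton of velocity $|v|<1$ has the profile
\begin{equation}
\psi_v=iv+\kappa\tanh\kappa x,\qquad \kappa(v)=\sqrt{1-v^2}.
\end{equation}
Its momentum is $p(v)=2\arccos v-2v\kappa$ and its energy is $4\kappa^3/3$.
This defines an even, $2\pi$-periodic dispersion law $e(P)$, with
$e'(p(v))=v$. The function $J(v)=4\kappa^3/3-vp$ satisfies $J'=-p$ and
$J''=4\kappa$. The excess energy of an arbitrary state,
\begin{equation}
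\delta[\psi]=E-e(P),
\end{equation}
is a constant of motion.

We measure the distance from the soliton by
\begin{multline}
D_v=\|w\|_{H^1}+\inf_{\tilde u}\big\{\|\tilde u'-\psi_v'\|\\
+\||\tilde u|^2-|\psi_v|^2\|+|\tilde u(0)-\psi_v(0)|\big\},
\end{multline}
where $\tilde u$ runs over translates of $u$ times constant phases. If
$D_v\to0$, suitable $\tilde u$ tend to $\psi_v$ locally uniformly. Their
moduli are equicontinuous and therefore converge uniformly. Also $E$ and
$P$ tend to the soliton values. We use the known converse in 1D
\cite{BGS,BGSS,branch}:

(1D) {\it If planar states ($w=0$) satisfy $P\to p(v)$ and $\delta\to0$,
with $|v|<1$, then $D_v\to0$.}

Our main tool is a pair of elliptic coordinates in the $(a,b)$ plane
\cite{ideas},
\begin{equation}
\xi=\frac{r_++r_-}2,\quad \eta=\frac{r_+-r_-}2,
\end{equation}
where $r_\pm^2=(1\pm a)^2+b^2$. They obey $0\le\eta\le1\le\xi$. With
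$s=\xi^2-1$ and $\tau=1-\eta^2$ one has
\begin{equation}
a=\xi\eta,\quad b^2=s\tau,\quad \rho=\eta^2+s,\quad r_+r_-=s+\tau .
\label{ell}
\end{equation}
For a given state let $\nu=\inf_x\eta$ and $s_*=\sup_xs$. A soliton has
$\nu=|v|$ and $s_*=0$.

We now state and prove four results.

\medskip\noindent
1. {\it Let $k\ge1$. For any state of finite energy define $v_0\in[0,1]$ by
$p(v_0)={\rm dist}(P,2\pi\mathbb Z)$. Then
\begin{multline}
\delta\ge\tfrac43\kappa(v_0)(\nu-v_0)^2+R(\nu,s_*)\\
+\tfrac12(1-k^{-2})\|\nabla_\perp\psi\|^2,
\label{main}
\end{multline}
where
\[
R(\nu,s)=\int_0^s\frac{q\sqrt{1+q-\nu^2}}{1+q}\,dq .
\]
Every $\psi_v$ is therefore the unique state of lowest energy at its
momentum, up to translation and phase. For no cross section with $k<1$ does
this hold for all $v$.}

Suppose first that $\nu>0$. Since $a\ge\nu$, we can write $u=ae^{i\theta}$,
and $P$ is represented by the real number $\tilde P=\int M\,dx$ with
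$M=(a^2-1)\theta'+j$. The Schwarz inequality gives
$\av{|w_x|^2}\ge b'^2+j^2/b^2$, the last term being omitted where $b=0$.
Moreover,
\[
2\nu|M|\le a^2\theta'^2+\frac{j^2}{b^2}
+\nu^2\Big[\frac{(1-a^2)^2}{a^2}+b^2\Big].
\]
Let $E_\perp$ denote the last term of Eq.~(\ref{main}). Using
Eq.~(\ref{PJ}) we obtain
\begin{gather}
E-E_\perp-\nu|\tilde P|\ge\frac12\int(a'^2+b'^2+W)\,dx,
\label{red}\\
W=(1-\rho)^2+b^2-\nu^2\Big[\frac{(1-a^2)^2}{a^2}+b^2\Big].\nonumber
\end{gather}
For $\nu=0$ this holds with all terms containing $\nu$ deleted, and so does
what follows.

The potential $W$ separates in the elliptic coordinates. From
Eq.~(\ref{ell}),
\begin{align*}
(1-\rho)^2+b^2&=\tau^2-s\tau+s^2=\frac{\tau^3+s^3}{s+\tau},\\
\frac{(1-a^2)^2}{a^2}+b^2&=\frac1{\xi^2\eta^2}-1+s-\tau\\
&=\frac{\tau^3/\eta^2+s^3/\xi^2}{s+\tau}.
\end{align*}
The last step uses $\tau^3/\eta^2=\eta^{-2}-1-\tau-\tau^2$ and
$s^3/\xi^2=1-s+s^2-\xi^{-2}$. Thus
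\begin{equation}
W=\frac{\tau^3(1-\nu^2/\eta^2)+s^3(1-\nu^2/\xi^2)}{s+\tau},
\label{W}
\end{equation}
and our choice of $\nu$ makes both terms nonnegative at every $x$.

The gradients of $r_\pm$ in the $(a,b)$ plane are unit vectors with scalar
product $(s-\tau)/(s+\tau)$. Hence $\nabla\xi\cdot\nabla\eta=0$,
$|\nabla\xi|^2=s/(s+\tau)$ and $|\nabla\eta|^2=\tau/(s+\tau)$. Define
\begin{align*}
A(\eta)&=\int_\eta^1(1-z^2)\sqrt{1-\nu^2/z^2}\,dz,\\
B(\xi)&=\int_1^\xi(z^2-1)\sqrt{1-\nu^2/z^2}\,dz .
\end{align*}
Equation (\ref{W}) says that $|\nabla(A\pm B)|^2=W$ for both signs.
Therefore
\[
\tfrac12(a'^2+b'^2+W)\ge|dA/dx|+|dB/dx|
\]
almost everywhere. The focus $(a,b)=(1,0)$ causes no difficulty: $A$ and
$B$ are locally absolutely continuous in $x$, and their derivatives vanish
almost everywhere on that set.

Both $A$ and $B$ vanish at $x=\pm\infty$, so the right side integrates to at
least $2\sup A+2\sup B$. The substitution $q=z^2-1$ gives
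$2\sup B=R(\nu,s_*)$. Also $2\sup A=2A(\nu)=J(\nu)$, since both sides vanish
at $\nu=1$ and have $\nu$-derivative $-p(\nu)$. We arrive at
\begin{equation}
E\ge J(\nu)+\nu|\tilde P|+R(\nu,s_*)+E_\perp .
\label{inter}
\end{equation}
Now $|\tilde P|\ge p(v_0)$, and Taylor's formula gives
\[
J(\nu)+\nu p(v_0)-e(P)=4\int_{v_0}^{\nu}(\nu-z)\kappa(z)\,dz .
\]
By concavity, $\kappa(z)\ge\kappa(v_0)(\nu-z)/(\nu-v_0)$ between $v_0$ and
$\nu$. This proves Eq.~(\ref{main}).

If $\delta=0$, then $s_*=0$ and hence $w=0$, so uniqueness follows from
(1D). The failure for $k<1$ is the case $v=0$ of the next result. For planar
states, Eqs.~(\ref{main}) and (\ref{inter}) hold for any $k$.

\medskip\noindent
2. {\it Let
\begin{equation}
k_c^2(v)=2\sqrt{1-v^2+v^4}-1-v^2 .
\end{equation}
If $k>k_c(v)$, the soliton $\psi_v$ is nonlinearly stable: for every
$\epsilon>0$, all solutions with sufficiently small initial $D_v$ keep
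$D_v<\epsilon$ at all times. For $v=0$ this holds also at $k=k_c(0)=1$. If
$k<k_c(v)$, then $\psi_v$ is not even a local minimum of $E$ at fixed $P$.}

The value $k_c$ is the threshold of Kuznetsov and Turitsyn, below which
bending modes grow exponentially \cite{KT}. For a disc and $v=0.5$, the
stable range is $r_0\lesssim2.5\,l_0$.

We start from the exact expansion
\begin{multline}
E[\psi]=E[u]+\tfrac12\|\nabla w\|^2-\int(1-a^2)b^2dx\\
+\tfrac12\big\|2\re\bar uw+|w|^2\big\|^2 .
\label{exp}
\end{multline}
Consider first $v=0$, $k\ge1$, and any sequence of states with $P\to\pi$
and $\delta\to0$. Equation (\ref{main}) gives $\nu,s_*\to0$, so that
$\sup b\to0$ and $\inf a\to0$. The negative term in Eq.~(\ref{exp}) is at
most $\|1-a^2\|\,\|b\|\sup b$ in modulus and tends to zero.
Equation (\ref{inter}), applied to $u$, gives $E[u]\ge J(\inf a)\to4/3$.
Since $E[\psi]\to4/3$, we find $\|w\|_{H^1}\to0$, $E[u]\to4/3$ and
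$P[u]\to\pi$. By (1D),
\begin{equation}
P\to\pi,\ \ \delta\to0\quad\Longrightarrow\quad D_0\to0 .
\label{comp}
\end{equation}
Stability follows from the conservation of $P$ and $\delta$.

For general $v$ we need the second variation of $E-vP$ on the line,
$Q[z]=\re\int\bar zHz\,dx$, where
\[
Hz=-z''+2ivz'-2(1-|\psi_v|^2)z+4\psi_v\re\bar\psi_vz .
\]
Its lowest eigenvalue is known \cite{KT,GP} and is quickly recovered. On
functions $z=(\alpha\tanh\kappa x+i\beta)\sech\kappa x$, the operator acts
on the real pair $(\alpha,\beta)$ as the matrix
\[
\begin{pmatrix}3\kappa^2&6v\kappa\\ 2v\kappa&4v^2-\kappa^2\end{pmatrix}.
\]
Its trace is $2+2v^2$ and its determinant is $-3\kappa^4$. So $H$ has an
eigenfunction $z_v$ with eigenvalue $-k_c^2$. Since $\delta\ge0$ for planar
states, $Q\ge0$ on the hyperplane where the first variation of $P$ vanishes.
Hence $-k_c^2$ is simple and the rest of the spectrum is nonnegative.

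For $z$ on the guide with $\av z=0$, let
${\cal Q}[z]=\av{Q[z]}+\|\nabla_\perp z\|^2$. This form is bounded below
both by $(k^2-k_c^2)\|z\|^2$ and by $\frac12\|\nabla z\|^2-4\|z\|^2$. For
$k>k_c$ it therefore controls $\|z\|_{H^1}^2$.

Now let $v\ne0$ and $D_v\to0$. As $|\psi_v|\ge|v|$, after a translation we
can write
\[
u=\frac a{|\psi_v|}e^{i\phi(x)}\psi_v,\qquad w=e^{i\phi(x)}z,
\]
with $a/|\psi_v|\to1$ uniformly and $\|\phi'\|\to0$. We insert this in
Eq.~(\ref{exp}) and in $P_w$. The terms containing $\phi'$ are
$o(\|z\|^2_{H^1})$, because $\sup_x\av{|z|^2}\le\|z\|_{H^1}^2$. So are the
cubic and quartic terms, by the Sobolev inequality. Finally,
$e(P)-e(P[u])=[v+o(1)]P_w$. Altogether, for small $D_v$,
\begin{align}
\delta[\psi]&=\delta[u]+\tfrac12{\cal Q}[z]+o(\|z\|_{H^1}^2)\nonumber\\
&\ge\delta[u]+c\|w\|_{H^1}^2,
\label{loc}
\end{align}
with $c>0$ and $\delta[u]\ge0$.

Suppose that solutions with initial $D_v\to0$ reach a fixed small value
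$D_v=\epsilon$. At those times $\delta\to0$ and $P\to p(v)$ by conservation.
Equation (\ref{loc}) gives $w\to0$ and $\delta[u]\to0$. Then (1D) gives
$D_v\to0$, a contradiction.

For $k<k_c$, let $\chi$ be a real eigenfunction of $-\Delta_\perp$ with
eigenvalue $k^2$ and $\av{\chi^2}=1$. Take
$\psi=\psi_{v'}+\epsilon z_v\chi$, with $v'=v+O(\epsilon^2)$ chosen so that
$P=p(v)$. Equation (\ref{exp}) yields
$\delta=\frac12\epsilon^2(k^2-k_c^2)\|z_v\|^2+O(\epsilon^3)<0$.

\medskip\noindent
3. {\it Suppose that $\av{\chi^3}=0$ for all real eigenfunctions with
eigenvalue $k^2$, as for an interval, circle, rectangle or disc. There is a
$v_*>0$, depending only on the shape of $\Omega$, such that for $|v|<v_*$
the soliton $\psi_v$ is the unique state of lowest energy at its momentum if
and only if $k\ge k_c(v)$.}

Necessity was shown above. For sufficiency, rescale $\Omega$ to have lowest
nonzero eigenvalue 1. The transverse kinetic energy then carries a factor
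$k^2$, so it is enough to treat $k=k_c(v)$. Suppose that for a sequence
$v\to0$ there are states other than solitons with $P=p(v)$ and $\delta\le0$.
Replacing $k_c^2$ by 1 changes their energies by $o(1)$. Hence $D_0\to0$ by
Eq.~(\ref{comp}), and we need only examine a neighborhood of $\psi_0$.

Write $T=\tanh x$ and $S=\sech x$. Up to translation and phase, such states
have the form $e^{i\phi(x)}(T+Z)$ with $(\phi',Z)$ small in
$L^2\times H^1$. Setting $\av Z=z_1+iz_2$, we may require that $z_2=0$ for
$|x|\ge1$, that $\phi$ be linear on $[-1,1]$, and that $z_1(0)=0$. The first
two conditions define $\phi$ from the phase of $u$, and the third is met by
a small translation. In these coordinates $E$ and $P$ are continuous
polynomials.

At $v=0$ the second variation of $E$ splits into a planar and a transverse
part. With $Y=z_2+\phi T$, integration by parts puts the planar part in the
form
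\[
\int\big[z_1'^2+(4-6S^2)z_1^2+Y'^2-2S^2Y^2\big]dx,
\]
while the first variation of $P$ is $-2\int S^2Y\,dx$. The form in $z_1$ is
nonnegative, with the isolated zero mode $S^2$, which $z_1(0)=0$ excludes.
The eigenfunctions of $-Y''=\lambda S^2Y$ are the Legendre polynomials in
$T$, with $\lambda=l(l+1)$. Fixing $P$ removes $l=0$, and the free constant
in $\phi$ removes $l=1$. The form in $Y$ is then at least
$\frac47\int(Y'^2+S^2Y^2)dx$. This controls $\phi'$ and $z_2$, since
$\phi=Y/T$ for $|x|\ge1$. The transverse part is $\cal Q$, which is coercive
apart from its finite-dimensional kernel $\{iS\chi\}$.

We use the component along this kernel as a coordinate $\chi$. On the level
set $P=p(v)$, the energy is strictly convex in the remaining coordinates, in
a neighborhood independent of small $v$. By the implicit function theorem,
the minimum of $\delta$ over them is a smooth function $F(\chi,v)$. At
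$\chi=0$ it is attained at the critical point $\psi_v$, so $F$ and its
gradient vanish there.

At $k=k_c(v)$, the Hessian of $E-vP$ at $\psi_v$ annihilates the directions
$z_v\chi$. These are tangent to the level set and project bijectively on our
coordinate. Thus $F$ has no quadratic term. Its cubic term is that of
$E[\psi_v+z_v\chi]$, which is proportional to $\av{\chi^3}=0$. Therefore
$F=F_4(\chi,v)+O(|\chi|^5)$ uniformly, with a quartic form $F_4$ that is
continuous in $v$.

At $v=0$, Eq.~(\ref{main}) gives $F\ge R\ge cs_*^2$, and
$s_*\ge\sup b^2\ge c'|\chi|^2$, with $c,c'>0$. So $F_4$ is positive definite
at $v=0$, and remains so for small $v$. Consequently $\psi_v$ is the only
nearby state with $P=p(v)$ and $\delta\le0$, which is the desired
contradiction.

\medskip\noindent
4. {\it In a harmonic guide of radial frequency $\omega_\perp$ and chemical
potential $\mu$, let $e_{ax}(P)$ be the infimum of the energy over axially
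symmetric states of momentum $P$. Let $N_\perp$ be the number of atoms with
nonzero angular momentum about the axis. Then
\begin{equation}
E-e_{ax}(P)\ge\tfrac12(5\hbar\omega_\perp-3\mu)N_\perp .
\label{harm}
\end{equation}
For $\mu<\frac53\hbar\omega_\perp$, every state of lowest energy at fixed
momentum is thus axially symmetric, and the population of bending modes is
bounded at all times by the initial excess energy.}

We set $\hbar=m=1$ and denote the coupling constant by $g>0$. The radial
ground state $f(r)>0$ minimizes
\[
K[f]=\int\big[\bar f(h-\mu)f+\tfrac g2|f|^4\big]d^2r,
\]
where $h=\frac12(-\Delta_\perp+\omega_\perp^2r^2)$. Its line density is
$n_1=\int f^2d^2r$. The states considered are $\psi=e^{i\phi(x)}(f+Z)$ with
$\phi'\in L^2$, $Z\in H^1$ and $rZ\in L^2$. With norms taken over all space,
\begin{align*}
E&=\tfrac12\|\psi_x\|^2+\int(K[\psi]-K[f])\,dx,\\
P&=\int\big[\phi'(|f+Z|^2-f^2)+\im\bar ZZ_x\big]d^3r,
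\end{align*}
the latter modulo $2\pi n_1$. Let $\bar c^2=(g/n_1)\int f^4d^2r$. The
equation for $f$ and $h\ge\omega_\perp$ give $\bar c^2\le\mu-\omega_\perp$.

We first show, as is done for uniform guides \cite{LGS}, that $e_{ax}$ is
Lipschitz with constant $\bar c$. Compactly supported pairs $(\phi',Z)$ are
dense, and $E$ and $P$ are continuous and add for disjoint supports. Far
from such a pair we place the sound pulse $Z=\epsilon G(x/L)f$,
$\phi'=\pm2\bar c\epsilon G(x/L)$, where $G$ is real, smooth and compactly
supported with $\int G^2=1$. As $\epsilon\to0$ at fixed $\epsilon^2L$, its
momentum tends to $\pm4n_1\bar c\,\epsilon^2L$ and its energy to
$4n_1\bar c^2\epsilon^2L$. This proves the Lipschitz bound.

Now split $\psi=\psi_{ax}+\psi_\perp$ into its angular average and the rest.
The quadratic terms separate, $h\ge2\omega_\perp$ on $\psi_\perp$, and
angular averaging lowers the quartic term. Hence
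\[
E[\psi]\ge E[\psi_{ax}]+\tfrac12\|\partial_x\psi_\perp\|^2
+(2\omega_\perp-\mu)N_\perp .
\]
The momenta of $\psi$ and $\psi_{ax}$ differ by
$\int\im\bar\psi_\perp\partial_x\psi_\perp d^3r$, so that
\[
E[\psi_{ax}]\ge e_{ax}(P)-\bar c\,N_\perp^{1/2}\|\partial_x\psi_\perp\| .
\]
Completing the square leaves $(2\omega_\perp-\mu-\bar c^2/2)N_\perp$, which
proves Eq.~(\ref{harm}).

\medskip
These results bear on the use of the contrast as a sign of dissipation. The
argument in Ref.~\cite{Burger} assumes that the density notch keeps the form
of a soliton. In a uniform guide with $k\ge1$ no such assumption is needed.
By Eq.~(\ref{ell}), the contrast $C=1-\inf\rho$ lies between $1-\nu^2-s_*$
and $1-\nu^2$. For $v_0<1$, Eq.~(\ref{main}) then gives
$C=1-v_0^2+O(\sqrt\delta)$ uniformly in time. For $P=\pi$ and $\delta<1/3$
we have explicitly
\begin{equation}
C(t)\ge1-\sqrt{3\delta}\qquad\mbox{for all }t .
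\label{contrast}
\end{equation}
Indeed, $R(\nu,s)\ge s^2/3-\nu^2/2$ for $s\le1$. Put $d=\sqrt{3\delta}<1$,
so that $\nu^2\le d^2/4$. If $s_*>d-\nu^2$, Eq.~(\ref{main}) would give
$\delta>\frac56\nu^2+\frac13(d-\nu^2)^2\ge d^2/3=\delta$, which is
impossible.

The bound tolerates sizable errors of preparation. Suppose that combined
density and phase engineering \cite{Carr,Fritsch} produces
$\psi=\tanh[(x-y\tan\gamma)/\ell]$, a notch of the wrong width $\ell$ tilted
by an angle $\gamma$. Then $P=\pi$ and
$\delta=\frac23[\ell+(\ell\cos^2\gamma)^{-1}-2]$. For $\ell=1.2$ and
$\gamma=10^\circ$, coherent evolution can never bring the contrast below
65\%. The density preparation matters here. A planar phase imprint on a
uniform background has $P=0$, and the bounds then do not separate the
soliton from the accompanying density wave.

In conclusion, planar dark solitons in a uniform guide are nonlinearly
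stable for all $k>k_c(v)$. They minimize the energy at every velocity
precisely when $k\ge1$, and their contrast is then bounded for all times.
The critical width for minimization in a strip lies between $\pi l_0$ and
$\pi l_0/k_c(v)$, and equals the upper value for slow solitons.

Whether this equality extends to all velocities remains open. For the
harmonic guide we have only a sufficient condition. It falls short of the
numerical linear threshold \cite{Muryshev}, and it does not cover the
parameters of Ref.~\cite{Burger}, where $mc_s^2\approx7\hbar\omega_\perp$.
An analogue of Eq.~(\ref{main}) that follows the radial density profile
would be the natural next step.

\begin{thebibliography}{99}
\bibitem{branch} For $v\ne0$, Ref.~\cite{BGS} uses the real momentum
$\tilde P$ of a state without zeros. The two statements agree, since for
$E<4/3$ Eq.~(\ref{inter}) forces $\nu>0$ and $|\tilde P|<\pi$.
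\end{thebibliography}

\end{document}
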